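# The Dirac–Fock ground-state energy is a convergent Puiseux series in $c^{-2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng proved that, for regular nuclear potentials, the Dirac–Fock ground-state energy equals the Hartree–Fock energy plus a Breit–Pauli term of order $c^{-2}$, up to an error $o(c^{-2})$. We prove that for large $c$ this energy is exactly the sum of a convergent series in a fractional power of $c^{-2}$. The result holds for every finite nuclear charge distribution, including point nuclei, and every electron number that binds in Hartree–Fock theory. No uniqueness or non-degeneracy is assumed. Under a quadratic growth condition we identify the $c^{-4}$ coefficient. We also show that fractional powers occur: for a five-electron system with a smooth nucleus, the term following the Breit–Pauli correction has order exactly $c^{-8/3}$.

## 1. Introduction

### 1.1 The models

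Let $\mu\neq0$ be a finite positive measure on $\mathbb R^3$ of mass $z$, let $V=\mu*|\cdot|^{-1}$, and let $q\ge1$ be an integer. With $\sigma$ the Pauli matrices, put
$$
L=-i\sigma\cdot\nabla,\qquad D^c=\begin{pmatrix}c^2&cL\\ cL&-c^2\end{pmatrix},\qquad
W_\gamma f=(\rho_\gamma*|\cdot|^{-1})f-\int\frac{\gamma(\cdot,y)f(y)}{|\cdot-y|}\,dy .
$$
Here $\gamma$ is an operator with $0\le\gamma\le1$ and $\operatorname{Tr}\gamma\le q$, and $\rho_\gamma$ is its density.

The Hartree–Fock (HF) energy $E_q^{\rm HF}$ is the infimum of
$$\mathcal E^{\rm HF}(\gamma)=\operatorname{Tr}\big[(-\tfrac12\Delta-V+\tfrac12W_\gamma)\gamma\big]$$
over such operators on $L^2(\mathbb R^3;\mathbb C^2)$ with finite kinetic energy. We set $E_0^{\rm HF}=0$ and $h_\gamma=-\frac12\Delta-V+W_\gamma$.

Let $D_\gamma=D^c-V+W_\gamma$. Following Séré [15], the Dirac–Fock (DF) energy $E_{c,q}$ is the infimum of
$$\mathcal E_c(\gamma)=\operatorname{Tr}\big[(D^c-c^2-V+\tfrac12W_\gamma)\gamma\big]$$
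over such operators on $L^2(\mathbb R^3;\mathbb C^4)$ with $\operatorname{Tr}(\sqrt{-\Delta}\,\gamma)<\infty$ and $\mathbf 1_{(0,\infty)}(D_\gamma)\gamma=\gamma$.

Our only standing assumption is HF binding:
$$E_q^{\rm HF}<E_{q-1}^{\rm HF}.\tag{1.1}$$
It holds whenever $q<z+1$. Under (1.1), every HF minimizer has the form $\gamma=\sum_{j=1}^q|\phi_j\rangle\langle\phi_j|$, with orthonormal $\phi_j\in H^2$ and $h_\gamma\phi_j=\lambda_j\phi_j$ (Lemma 1). Define
$$
B(\gamma)=\frac14\sum_j\big\langle L\phi_j,(-V+\rho_\gamma*|\cdot|^{-1}-\lambda_j)L\phi_j\big\rangle
-\frac14\sum_{j,k}\iint\frac{(\phi_j^*\phi_k)(x)\,\big((L\phi_k)^*L\phi_j\big)(y)}{|x-y|}\,dx\,dy
$$
and
$$E_1=\min\{B(\gamma):\gamma\text{ an HF minimizer}\},\qquad \mathcal R(c)=E_{c,q}-E_q^{\rm HF}-E_1c^{-2}.$$

### 1.2 Previous results

Esteban and Séré [5] established the nonrelativistic limit of the DF equations. The best expansion known to us for general $q$ and $z$ is due to Meng [13]. For $q\le z$ he proves $E_{c,q}=E_q^{\rm HF}+O(c^{-2})$. Under the additional assumption
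$$\|(\nabla V)f\|\le C\|(1-\Delta)f\|,\tag{1.2}$$
which excludes point nuclei, he proves $\mathcal R(c)=o(c^{-2})$. He identifies $B$ as the sum of the mass-velocity, Darwin and spin–orbit terms. He also remarks that non-uniqueness of minimizers prevents his method from giving higher orders or the remainder $O(c^{-4})$.

Full expansions were known for linear Dirac operators [7] and in some nonlinear cases with uniqueness. For special $q$ and large $z$, Huber and Siedentop [9] obtain a unique DF solution by a fixed-point argument; as noted in [13], it can be expanded in $1/c$. Chen, Guo and Zeng [4] recently obtained a convergent series in $c^{-2}$ for a one-particle attractive Dirac–Coulomb equation, using uniqueness and non-degeneracy of the limiting ground state up to symmetries.

### 1.3 Results

**Theorem A.** *Assume (1.1). There are $c_0>0$, an integer $N\ge1$ and real numbers $a_k$ such that, for all $c\ge c_0$,*
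$$E_{c,q}=E_q^{\rm HF}+E_1c^{-2}+\sum_{k>N}a_k\,c^{-2k/N},$$
*and the series converges absolutely. In particular, $\mathcal R(c)=O(c^{-2-\delta})$ for some $\delta>0$.*

*For $c\ge c_0$, every DF minimizer is a projector of rank $q$. One can choose minimizers, and orthonormal bases $(\phi_j,c^{-1}\chi_j)$ of their ranges, so that $\phi_j$ and $\chi_j$ are power series in $c^{-2/N}$ converging in $H^1$.*

Let $\mathcal M$ be the set of orthonormal frames $\Phi=(\phi_1,\dots,\phi_q)$ whose projector is an HF minimizer. We say that the HF energy has *growth of order $\beta\ge2$* if, for some $\kappa>0$,
$$\mathcal E^{\rm HF}(\Phi)-E_q^{\rm HF}\ge\kappa\operatorname{dist}_{L^2}(\Phi,\mathcal M)^\beta$$
for all orthonormal frames in an $H^1$-neighbourhood of $\mathcal M$. This allows continuous families of minimizers.

**Theorem B.** *Assume (1.1) and growth of order $\beta$.*

1. *For large $c$, $\;-Cc^{-2\beta/(\beta-1)}\le\mathcal R(c)\le Cc^{-4}$.*
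2. *If $\beta=2$, then $\mathcal R(c)=E_2c^{-4}+O(c^{-4-\delta})$ for some $\delta>0$, with $E_2$ given by (5.3).*
3. *If $\beta=2$ and there are finitely many HF minimizers, one can take $N=1$ in the energy expansion.*

**Theorem C.** *Let $q=5$. For every sufficiently large $z$ there is a nonnegative $\mu\in C_c^\infty(\mathbb R^3)$ of mass $z$ such that, for some $a,\delta>0$,*
$$E_{c,5}=E_5^{\rm HF}+E_1c^{-2}-a\,c^{-8/3}+O(c^{-8/3-\delta}).$$

Theorem A removes (1.2), weakens the condition $q\le z$, and replaces the error $o(c^{-2})$ by a convergent series. The potential in Theorem C satisfies (1.2). Thus the bound $\mathcal R(c)=O(c^{-4})$ is false in general, even in Meng's setting. The constants $c_0$ and $N$ are not explicit.

### 1.4 Method

We show that $E_{c,q}$ is exactly the minimum of one real-analytic function $g(c^{-2},\cdot)$ over a compact finite-dimensional set.

The rescaling of the lower spinor component comes from linear relativistic perturbation theory [7, 10] and is also used in [4]. The Fredholm and analytic structure of the HF equations was exploited by Ashida [1]. Our a priori bounds follow [5, 13]. We combine these ideas with a finite-rank penalization, in the spirit of a Moreau envelope, which treats all HF minimizers at once.

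For Theorem C we use a weak-coupling reduction to one atomic shell, as in Friesecke and Goddard [6]. We then tune the nucleus to an HF instability threshold, a notion studied in quantum chemistry (see [14]).

## 2. Preliminaries

Unmarked norms of functions are $L^2$ norms, and $\|\cdot\|_1$ is the trace norm. We write $E=E_q^{\rm HF}$. Hardy's inequality gives
$$\|Vf\|\le2z\|\nabla f\|,\qquad \|W_\gamma f\|\le4\|\gamma\|_1\|\nabla f\|,\qquad \|(\bar fg)*|\cdot|^{-1}\|_\infty\le2\|f\|\|\nabla g\|.\tag{2.1}$$

Since $V\in L^2+L^4$, it is relatively compact with respect to $-\Delta$. If $\gamma$ has finite kinetic energy, $W_\gamma$ is the sum of a Hilbert–Schmidt operator and multiplication by a bounded function vanishing at infinity. Hence $h_\gamma$ has domain $H^2$ and essential spectrum $[0,\infty)$.

We use two external results.

**(S) Existence of DF minimizers** [15, Theorem 1.2]. For fixed $\mu$ and $q$ and all large $c$, the infimum $E_{c,q}$ is attained. For every minimizer, $D_\gamma$ has domain $H^1$ and
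$$\gamma=\mathbf 1_{(0,\nu_c)}(D_\gamma)+\delta_c,\qquad 0\le\delta_c\le\mathbf 1_{\{\nu_c\}}(D_\gamma),\qquad 0<\nu_c\le c^2.$$
This statement requires no relation between $q$ and $z$.

**(CS) Subanalytic geometry** [3, 8]. Projections of bounded semianalytic sets are subanalytic, and differences of subanalytic sets are subanalytic. If $y$ lies in the closure of a subanalytic set $S$, there is an arc $y(r)$, real-analytic near $r=0$, with $y(0)=y$ and $y(r)\in S$ for small $r>0$.

The next lemma is standard [2, 11, 12]. We recall the argument because $\mu$ is general.

**Lemma 1.** *Condition (1.1) holds if $q<z+1$. Under (1.1), every HF minimizer has rank $q$ and equals $\mathbf 1_{(-\infty,\nu]}(h_\gamma)$ for some $\nu<0$. Every minimizing sequence has a subsequence converging in trace norm to a minimizer.*

*Proof.* A minimizing sequence has bounded kinetic energy. Along a weakly convergent subsequence, the nuclear term converges by relative compactness. The kinetic and interaction terms are lower semicontinuous by Fatou's lemma. Thus minimizers exist, with or without (1.1).

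A minimizer also minimizes the linearized functional. Hence $\gamma=\mathbf 1_{(-\infty,\nu)}(h_\gamma)+\delta$, where $0\le\delta\le\mathbf 1_{\{\nu\}}(h_\gamma)$ and $\nu\le0$. Moreover, $\nu=0$ if $\operatorname{Tr}\gamma<q$.

Suppose $q<z+1$, and let $\gamma$ minimize $E_{q-1}^{\rm HF}$. For $f_R=R^{-3/2}f(\cdot/R)$,
$$\limsup_{R\to\infty}R\langle f_R,h_\gamma f_R\rangle\le-(z-q+1)\int\frac{|f|^2}{|x|},$$
uniformly on the unit sphere of any finite-dimensional subspace of $C_c^\infty$. So $h_\gamma$ has infinitely many negative eigenvalues. Then $\gamma$ cannot minimize $E_q^{\rm HF}$, as that would require $\nu=0$. This proves (1.1).

Now assume (1.1), let $\gamma$ minimize $E_q^{\rm HF}$, and diagonalize $\delta$ on $\ker(h_\gamma-\nu)$. Suppose distinct basis vectors $u,u'$ have occupations $n_u>0$ and $n_{u'}<1$. Moving a small mass $r$ from $u$ to $u'$ changes the energy by $-r^2\langle u',W_{|u\rangle\langle u|}u'\rangle<0$, which is impossible. So $\delta$ is zero, or the full eigenprojection, or a fractional multiple of a one-dimensional eigenprojection.

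Removing an orbital with occupation $n$ and eigenvalue $\lambda$ changes the energy by exactly $-n\lambda$. In the fractional case $\operatorname{Tr}\gamma<q$, so $\nu=0$, and removing that orbital contradicts (1.1). Thus $\gamma$ is a spectral projector. By (1.1) it has rank $q$, and its occupied eigenvalues are at most $E_q^{\rm HF}-E_{q-1}^{\rm HF}<0$.

Finally, a weakly convergent minimizing sequence loses no trace, so it converges in trace norm. ∎

## 3. A polynomial formulation

Regard frames $\Phi=(\phi_j)$ and $\Xi=(\chi_j)$ as functions with values in $2\times q$ matrices. Consider the real Hilbert spaces
$$\mathcal X=H^1\times H^1\times{\rm Herm}_q\ \subset\ \mathcal Y=L^2\times L^2\times{\rm Herm}_q .$$
For triples, $\langle\cdot,\cdot\rangle$ denotes the real inner product of $\mathcal Y$.

For $\varepsilon\in\mathbb R$ and $w=(\Phi,\Xi,\Lambda)\in\mathcal X$, define the $q\times q$ matrix functions
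$$\rho=\Phi^*\Phi+\varepsilon\,\Xi^*\Xi,\qquad \mathsf W[\rho]=\big((\operatorname{tr}\rho)I-\rho\big)*|\cdot|^{-1},\qquad M=-V+\mathsf W[\rho]-\Lambda .$$
Set
$$A_\varepsilon(w)=2\operatorname{Re}\langle\Phi,L\Xi\rangle-2\|\Xi\|^2+\int\operatorname{tr}\big[(-V+\tfrac12\mathsf W[\rho]-\Lambda)\rho\big]+\operatorname{tr}\Lambda,$$
$$F_\varepsilon(w)=\Big(L\Xi+\Phi M,\ \ L\Phi-2\Xi+\varepsilon\,\Xi M,\ \ \tfrac12\big(I-\textstyle\int\rho\big)\Big).$$
By (2.1), these are continuous polynomial maps from $\mathbb R\times\mathcal X$ to $\mathbb R$ and $\mathcal Y$ respectively. They satisfy
$$dA_\varepsilon(w)\xi=2\langle F_\varepsilon(w),\xi\rangle.\tag{3.1}$$

**The case $\varepsilon=c^{-2}$.** Put $u_j=(\phi_j,c^{-1}\chi_j)$ and $\gamma=\sum|u_j\rangle\langle u_j|$. The third component of $F_\varepsilon(w)$ vanishes exactly when the $u_j$ are orthonormal, and then $A_\varepsilon(w)=\mathcal E_c(\gamma)$. The $j$-th columns of the first two components are the upper part, and $c^{-1}$ times the lower part, of
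$$(D_\gamma-c^2)u_j-\sum_ku_k\Lambda_{kj}.\tag{3.2}$$

**The case $\varepsilon=0$.** The last two components vanish exactly when $\Xi=\frac12L\Phi$ and $\Phi$ is orthonormal. Then $A_0(w)=\mathcal E^{\rm HF}(\Phi)$.

Let $\mathcal G$ be the set of triples $(\Phi,\frac12L\Phi,\Lambda)$ with $\Phi\in\mathcal M$ and $\Lambda_{kj}=\langle\phi_k,h_\gamma\phi_j\rangle$. On $\mathcal G$ we have $F_0=0$ and $A_0=E$.

Write $A_\varepsilon=A_0+\varepsilon A^{(1)}+\varepsilon^2A^{(2)}$ and $F^{(1)}=\partial_\varepsilon F_\varepsilon|_{\varepsilon=0}$. From now on $M$ is evaluated at $\varepsilon=0$. Then
$$A^{(1)}=\int\operatorname{tr}(M\,\Xi^*\Xi),\qquad A^{(2)}=\frac12\int\operatorname{tr}(\mathsf W[\Xi^*\Xi]\,\Xi^*\Xi),\qquad dA^{(1)}(w)\xi=2\langle F^{(1)}(w),\xi\rangle.\tag{3.3}$$
Diagonalizing $\Lambda$ shows that $A^{(1)}=B$ on $\mathcal G$.

For $w\in\mathcal G$ let $\mathcal L_w=dF_0(w)$. With $\xi=(\Phi',\Xi',\Lambda')$ and $\rho'=\Phi'^*\Phi+\Phi^*\Phi'$,
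$$\mathcal L_w\xi=\Big(L\Xi'+\Phi'M+\Phi(\mathsf W[\rho']-\Lambda'),\ \ L\Phi'-2\Xi',\ \ -\tfrac12\textstyle\int\rho'\Big).\tag{3.4}$$

**Lemma 2.** *The set $\mathcal G$ is compact in $\mathcal X$. Each $\mathcal L_w:\mathcal X\to\mathcal Y$ is symmetric and Fredholm of index zero. If the last two components of $\mathcal L_w\xi$ vanish, then $\langle\xi,\mathcal L_w\xi\rangle\ge0$.*

*Proof. Compactness.* Along a sequence in $\mathcal G$, the frames are bounded in $H^1$ and the multipliers are bounded. By Lemma 1, along a subsequence, $\Phi_n\to\Phi\in\mathcal M$ in $L^2$ and $\Lambda_n$ converges. By (2.1), $\mathsf W[\Phi_n^*\Phi_n]$ converges uniformly. The equation
$$(-\tfrac12\Delta-V)\Phi_n=\Phi_n(\Lambda_n-\mathsf W[\Phi_n^*\Phi_n])$$
then gives convergence in $H^2$.

*Fredholm property.* Symmetry follows from (3.1). The terms of (3.4) containing $\mathsf W$ are compact. Indeed, each is either multiplication by a bounded function vanishing at infinity, or is given by kernels of the type $\phi_j(x)\phi_k(y)/|x-y|$, which lie in $L^2$. The terms involving $\Lambda'$, and the third component, have finite rank.

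After diagonalizing $\Lambda<0$, it remains to treat $T_\lambda-\operatorname{diag}(V,0)$ for $\lambda<0$, where
$$T_\lambda=\begin{pmatrix}-\lambda&L\\L&-2\end{pmatrix},\qquad T_\lambda^{-1}=\tfrac12R_\lambda\begin{pmatrix}2&L\\L&\lambda\end{pmatrix},\qquad R_\lambda=(-\tfrac12\Delta-\lambda)^{-1}.$$
The operator $T_\lambda$ is an isomorphism from $H^1\times H^1$ to $L^2\times L^2$, and
$$\big(T_\lambda-\operatorname{diag}(V,0)\big)T_\lambda^{-1}=\begin{pmatrix}1-VR_\lambda&-\frac12VR_\lambda L\\0&1\end{pmatrix}.$$
Here $VR_\lambda$ is compact and $VR_\lambda L$ is bounded. So this is an invertible triangular operator plus a compact operator. No derivative of $V$ is needed.

*Positivity.* Let $\Phi'\in H^1$ satisfy $\int\rho'=0$. It is the initial velocity of a smooth curve $\Phi(r)$ of orthonormal frames, for example $(\Phi+r\Phi')(I+r^2\int\Phi'^*\Phi')^{-1/2}$. For every such curve, Taylor expansion of the HF Lagrangian gives
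$$\mathcal E^{\rm HF}(\Phi(r))=E+r^2Q(\Phi')+o(r^2),\qquad Q(\Phi')=\tfrac12\|\nabla\Phi'\|^2+\operatorname{Re}\langle\Phi',\Phi'M+\Phi\mathsf W[\rho']\rangle.\tag{3.5}$$
Thus $Q(\Phi')\ge0$. Under the hypothesis of the lemma, $\langle\xi,\mathcal L_w\xi\rangle=Q(\Phi')$. ∎

In particular, the minimum defining $E_1$ is attained. Put $\mathcal G_1=\{w\in\mathcal G:A^{(1)}(w)=E_1\}$.

## 4. Exact reduction to finite dimensions

**Lemma 3.** *There is a finite-rank orthogonal projection $\Pi$ in $\mathcal Y$, with range $K\subset L^2\times\{0\}\times\{0\}$, such that $\Pi$ is injective on $\mathcal G$ and $\mathcal L_w+\Pi$ is invertible for every $w\in\mathcal G$.*

*Proof.* For any finite-rank orthogonal projection with range in the first factor,
$$\ker(\mathcal L_w+\Pi)=\ker\mathcal L_w\cap\ker\Pi.\tag{4.1}$$
Indeed, if $(\mathcal L_w+\Pi)\xi=0$, Lemma 2 gives $0=\langle\xi,\mathcal L_w\xi\rangle+\|\Pi\xi\|^2\ge\|\Pi\xi\|^2$.

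Let $\Pi_n$ be such projections, increasing strongly to the projection onto the first factor. By (3.4), an element of the finite-dimensional space $\ker\mathcal L_w$ is determined by its first component. So (4.1) and Lemma 2 show that the open sets $\{w\in\mathcal G:\mathcal L_w+\Pi_n\text{ is invertible}\}$ increase and cover $\mathcal G$. By compactness they equal $\mathcal G$ for $n\ge n_0$.

The map $F_0+\Pi_{n_0}$ is therefore locally injective near each point of $\mathcal G$. Hence $\Pi_{n_0}$ separates distinct points of $\mathcal G$ at distance less than some $\delta>0$. The pairs at distance at least $\delta$ form a compact set, and each such pair is separated by some $\Pi_n$. A single large $n$ works for all pairs. ∎

Consider $\Psi(\varepsilon,w)=(\varepsilon,F_\varepsilon(w)+\Pi w)$. It is injective on the compact set $\{0\}\times\mathcal G$ and is a local analytic diffeomorphism at each point of that set. It is therefore an analytic diffeomorphism from a neighbourhood $\Omega$ of that set onto an open subset of $\mathbb R\times\mathcal Y$. Write its inverse as $(\varepsilon,t)\mapsto(\varepsilon,\omega(\varepsilon,t))$.

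Let $T=\Pi\mathcal G$. Choose $\varepsilon_0>0$ and a finite union $\mathcal K\subset K$ of closed balls such that $T\subset\operatorname{int}\mathcal K$ and $[-\varepsilon_0,\varepsilon_0]\times\mathcal K\subset\Psi(\Omega)$. For $t\in K$ with $(\varepsilon,t)\in\Psi(\Omega)$, define
$$g(\varepsilon,t)=A_\varepsilon(\omega(\varepsilon,t))+\|\Pi\omega(\varepsilon,t)-t\|^2,\qquad m(\varepsilon)=\min_{t\in\mathcal K}g(\varepsilon,t).$$
The function $g$ is analytic. By (3.1), $\omega(\varepsilon,t)$ is a critical point of $w\mapsto A_\varepsilon(w)+\|\Pi w-t\|^2$. Hence
$$\nabla_tg=2(t-\Pi\omega)=2F_\varepsilon(\omega),\qquad \partial_\varepsilon g(0,t)=A^{(1)}(\omega(0,t)).\tag{4.2}$$

The last two components of $F_0(\omega(0,t))$ vanish. If $\Phi_t$ is the first component of $\omega(0,t)$, it follows that
$$g(0,t)=\mathcal E^{\rm HF}(\Phi_t)+\|\Pi\omega(0,t)-t\|^2\ge E,\quad\text{with equality exactly for }t\in T.\tag{4.3}$$

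For $(\varepsilon,w)$ sufficiently close to $\{0\}\times\mathcal G$, we have $\Pi w\in\mathcal K$ and $w=\omega(\varepsilon,\Pi w+F_\varepsilon(w))$. Thus $\omega(\varepsilon,\Pi w)-w=O(\|F_\varepsilon(w)\|)$ in $\mathcal X$. Taylor's formula and (3.1) give
$$m(\varepsilon)\le g(\varepsilon,\Pi w)\le A_\varepsilon(w)+C\|F_\varepsilon(w)\|^2.\tag{4.4}$$

**Proposition 4.** *For all large $c$, $\;E_{c,q}=m(c^{-2})$, and every DF minimizer is a projector of rank $q$. If $t$ minimizes $g(c^{-2},\cdot)$ on $\mathcal K$, then $\omega(c^{-2},t)$ is a zero of $F_{c^{-2}}$ and represents a DF minimizer.*

*Proof.* Put $\varepsilon=c^{-2}$.

*Step 1: upper bound.* By (4.3), the minimizers $t_\varepsilon$ of $g(\varepsilon,\cdot)$ approach $T$ as $\varepsilon\to0$. They are eventually interior, so $F_\varepsilon(\omega(\varepsilon,t_\varepsilon))=0$ by (4.2). The multiplier $\Lambda$ is bounded, so $c^2+\Lambda>0$ for large $c$. By (3.2), the associated projector is admissible. Thus
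$$E_{c,q}\le m(\varepsilon)\le E+C\varepsilon.\tag{4.5}$$

Now take any sequence $c\to\infty$ and DF minimizers $\gamma_c$. It suffices to prove the remaining assertions along a subsequence.

*Step 2: a priori bounds.* By (S), $\gamma_c=\sum_jn_j|u_j\rangle\langle u_j|$, where the $u_j$ are orthonormal, $1\ge n_1\ge n_2\ge\dots>0$, and
$$D_{\gamma_c}u_j=(c^2+\lambda_j)u_j,\qquad -c^2<\lambda_j\le0.$$
Put $\mathcal U=-V+W_{\gamma_c}$ and $\kappa=2z+4q$. By (2.1),
$$\sqrt{c^4+c^2\|\nabla u_j\|^2}=\|D^cu_j\|\le c^2+\lambda_j+\kappa\|\nabla u_j\|.$$
For $c\ge2\kappa$ this gives $\|\nabla u_j\|\le3\kappa$, and then $\lambda_j\ge-3\kappa^2$.

Write $u_j=(\phi_j,c^{-1}\chi_j)$. The eigenvalue equation becomes
$$L\chi_j=\lambda_j\phi_j-(\mathcal Uu_j)^{\rm upper},\qquad L\phi_j-2\chi_j=c^{-1}(\lambda_ju_j-\mathcal Uu_j)^{\rm lower}.\tag{4.6}$$
Hence, uniformly in $j$, the functions $\phi_j,\chi_j$ are bounded in $H^1$ and $\|L\phi_j-2\chi_j\|=O(c^{-1})$.

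*Step 3: convergence of the density matrices.* The upper-left block $\gamma_c^{\rm up}=\sum n_j|\phi_j\rangle\langle\phi_j|$ is admissible for HF. We have
$$\langle u_j,(D^c-c^2)u_j\rangle=\tfrac12\|\nabla\phi_j\|^2-\tfrac12\|L\phi_j-2\chi_j\|^2,\qquad u_j^*u_k=\phi_j^*\phi_k+\varepsilon\chi_j^*\chi_k.$$
Therefore $\mathcal E^{\rm HF}(\gamma_c^{\rm up})=E_{c,q}+O(\varepsilon)$. By (4.5) and Lemma 1, along a subsequence,
$$\|\gamma_c-\gamma_\infty\oplus0\|_1\to0,$$
where $\gamma_\infty=\mathbf 1_{(-\infty,\nu]}(h_\infty)$ is an HF minimizer, $h_\infty=h_{\gamma_\infty}$ and $\nu<0$.

It follows that $n_j\to1$ for $j\le q$, that $n_{q+1}\to0$ if this occupation is present, and that $(\gamma_\infty-n_j)\phi_j\to0$ in $L^2$. By (2.1) and (4.6),
$$L\chi_j=(\lambda_j+V-W_{\gamma_\infty})\phi_j+o_{L^2}(1),\qquad (h_\infty-\lambda_j)\phi_j\to0\ \text{ in }H^{-1}.\tag{4.7}$$

*Step 4: convergence of the orbitals.* After a further extraction, $(\phi_1,\dots,\phi_q)$ converges in $L^2$ to an orthonormal basis of $\operatorname{Ran}\gamma_\infty$, and $\lambda_j\to\lambda_j^\infty$ for $j\le q$. By (4.7), the limits are eigenfunctions of $h_\infty$, so $\lambda_j^\infty\le\nu$.

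For large $C$, the map $h_\infty+C:H^1\to H^{-1}$ is invertible, so these $\phi_j$ converge in $H^1$. Then (4.6) and (4.7) show that the $\chi_j$ converge in $H^1$. Thus
$$w_c=\big((\phi_j)_{j\le q},(\chi_j)_{j\le q},\operatorname{diag}(\lambda_j)_{j\le q}\big)$$
converges in $\mathcal X$ to a point of $\mathcal G$.

*Step 5: the rank is $q$.* Suppose $n_{q+1}>0$ along a subsequence. Then $n_{q+1}\le n_q<1$, so (S) gives $\lambda_{q+1}=\lambda_q$. By (4.7),
$$\langle\phi_{q+1},h_\infty\phi_{q+1}\rangle\to\lambda_q^\infty\le\nu.$$
But $\|\phi_{q+1}\|\to1$ and $\gamma_\infty\phi_{q+1}\to0$. The spectrum of $h_\infty$ on $\ker\gamma_\infty$ has infimum strictly above $\nu$, which is a contradiction.

*Step 6: the occupations equal one.* Let $d=q-\sum_{j\le q}n_j$, so $d\to0$. By (2.1) and (3.2), $\|F_\varepsilon(w_c)\|\le Cd$. Expanding $\mathcal E_c$ around $\gamma_c$ gives
$$A_\varepsilon(w_c)=E_{c,q}+\sum_{j\le q}(1-n_j)\lambda_j+O(d^2).$$
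By (4.4) and (4.5),
$$E_{c,q}\le m(\varepsilon)\le E_{c,q}-\tfrac12|\nu|d+Cd^2.$$
So eventually $d=0$ and $E_{c,q}=m(\varepsilon)$. The last assertion now follows from Step 1. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

Consider
$$S=\{(\varepsilon,t)\in(0,\varepsilon_0]\times\mathcal K:\ g(\varepsilon,t)=m(\varepsilon)\}.$$
Its complement in $(0,\varepsilon_0]\times\mathcal K$ is the projection of the bounded semianalytic set of triples $(\varepsilon,t,t')\in(0,\varepsilon_0]\times\mathcal K^2$ with $g(\varepsilon,t')<g(\varepsilon,t)$. Thus $S$ is subanalytic. Its closure meets $\{\varepsilon=0\}$.

By (CS), there is an analytic arc $(\varepsilon(r),t(r))$ with $\varepsilon(0)=0$ that lies in $S$ for small $r>0$. After an analytic change of parameter, $\varepsilon(r)=r^N$. Both
$$m(r^N)=g(r^N,t(r))\qquad\text{and}\qquad\omega(r^N,t(r))\in\mathcal X$$
are therefore given by convergent power series in $r$, for small $r\ge0$.

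It remains to identify the first terms. Put $b(t)=\partial_\varepsilon g(0,t)$. This function is Lipschitz on $\mathcal K$, and $\min_Tb=E_1$ by (4.2). Uniformly on $\mathcal K$,
$$g(\varepsilon,t)=g(0,t)+\varepsilon b(t)+O(\varepsilon^2).\tag{5.1}$$
Let $t_\varepsilon$ be a minimizer and $d_\varepsilon=\operatorname{dist}(t_\varepsilon,T)$, so $d_\varepsilon\to0$. Then
$$g(0,t_\varepsilon)-E-C\varepsilon d_\varepsilon-C\varepsilon^2\ \le\ m(\varepsilon)-E-\varepsilon E_1\ \le\ C\varepsilon^2.\tag{5.2}$$
By (4.3), $m(\varepsilon)=E+\varepsilon E_1+o(\varepsilon)$. Proposition 4 completes the proof. ∎

### An obstruction to the remainder $O(c^{-4})$

**Lemma 5.** *Suppose $w\in\mathcal G_1$, $\xi\in\ker\mathcal L_w$ and $\langle F^{(1)}(w),\xi\rangle\ne0$. Then $\mathcal R(c)\le-\kappa c^{-8/3}$ for some $\kappa>0$ and all large $c$.*

*Proof.* Normalize $\xi$ so that $2\langle F^{(1)}(w),\xi\rangle=-1$, and put $t_r=\Pi w+r\Pi\xi$. Then
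$$\partial_r\omega(0,t_r)|_{r=0}=(\mathcal L_w+\Pi)^{-1}\Pi\xi=\xi.$$
By (4.2), the first two derivatives of $r\mapsto g(0,t_r)$ vanish at $0$. Since $0$ is a minimum, so does the third. Also $b(t_r)=E_1-r+O(r^2)$, by (3.3). Hence (5.1) gives
$$m(\varepsilon)\le E+\varepsilon E_1-\varepsilon r+C(r^4+\varepsilon r^2+\varepsilon^2).$$
Take $r$ to be a small constant times $\varepsilon^{1/3}$. ∎

### Proof of Theorem B

**Part 1.** We have
$$\operatorname{dist}(t,T)\le\|t-\Pi\omega(0,t)\|+\operatorname{dist}_{L^2}(\Phi_t,\mathcal M).$$
The growth assumption and (4.3) therefore give $g(0,t)-E\ge\kappa'\operatorname{dist}(t,T)^\beta$ near $T$. Insert this in (5.2) and minimize over $d_\varepsilon$. When $\beta=2$, the same inequality also gives $d_\varepsilon=O(\varepsilon)$.

**Part 2.** By Part 1 and Lemma 5, $F^{(1)}(w)\perp\ker\mathcal L_w$ for each $w\in\mathcal G_1$. By Lemma 2, the equation $\mathcal L_w\xi_w=-F^{(1)}(w)$ is solvable, and $\langle F^{(1)}(w),\xi_w\rangle$ does not depend on the solution chosen. Define
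$$E_2=\inf_{w\in\mathcal G_1}\Big(A^{(2)}(w)+\langle F^{(1)}(w),\xi_w\rangle\Big).\tag{5.3}$$
Uniformly for $w\in\mathcal G$ and bounded $\xi\in\mathcal X$,
$$F_\varepsilon(w+\varepsilon\xi)=\varepsilon\big(\mathcal L_w\xi+F^{(1)}(w)\big)+O(\varepsilon^2),$$
$$A_\varepsilon(w+\varepsilon\xi)=E+\varepsilon A^{(1)}(w)+\varepsilon^2\big(A^{(2)}(w)+\langle2F^{(1)}(w)+\mathcal L_w\xi,\xi\rangle\big)+O(\varepsilon^3).$$
Applying (4.4) to $w+\varepsilon\xi_w$, with $w\in\mathcal G_1$, gives $\limsup c^4\mathcal R(c)\le E_2$.

Conversely, since $d_\varepsilon=O(\varepsilon)$, we can write $\omega(\varepsilon,t_\varepsilon)=w_\varepsilon+\varepsilon\xi_\varepsilon$ with $w_\varepsilon\in\mathcal G$ and $\xi_\varepsilon$ bounded. This point is a zero of $F_\varepsilon$ with value $m(\varepsilon)$. Along a subsequence realizing $\liminf c^4\mathcal R(c)$, we may assume $w_\varepsilon\to w$ and $\xi_\varepsilon\rightharpoonup\xi$.

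The two expansions show that $w\in\mathcal G_1$ and $\mathcal L_{w_\varepsilon}\xi_\varepsilon+F^{(1)}(w_\varepsilon)=O(\varepsilon)$. In particular, $\mathcal L_w\xi=-F^{(1)}(w)$. As $A^{(1)}(w_\varepsilon)\ge E_1$,
$$\liminf c^4\mathcal R(c)\ge A^{(2)}(w)+\langle F^{(1)}(w),\xi\rangle\ge E_2.$$
Theorem A upgrades the resulting error $o(c^{-4})$ to $O(c^{-4-\delta})$.

**Part 3.** The group $U(q)$ acts by $(\Phi,\Xi,\Lambda)\mapsto(\Phi u,\Xi u,u^*\Lambda u)$, preserving $A_\varepsilon$ and the zeros of $F_\varepsilon$. Choose a representative $w=(\Phi,\Xi,\Lambda)$ of each of the finitely many orbits in $\mathcal G$. Let $\Pi_w$ be the orthogonal projection onto $\{(\Phi S,0,0):S^*=-S\}$.

By (3.5) and quadratic growth, the first component of each vector in $\ker\mathcal L_w$ is tangent to $\Phi\,U(q)$. So $\mathcal L_w+\Pi_w$ is invertible, by (4.1). Since $\Pi_ww=0$, the equation $F_\varepsilon(\tilde w)+\Pi_w\tilde w=0$ has a unique solution $w(\varepsilon)$ near $w$, and this solution is analytic in $\varepsilon$.

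The zero $\omega(\varepsilon,t_\varepsilon)$ is close to the orbit of some representative $w$. By polar decomposition, we can rotate it so that its first component $\tilde\Phi$ satisfies $\int\Phi^*\tilde\Phi>0$. It is then close to $w$ and annihilated by $\Pi_w$, so it equals $w(\varepsilon)$.

Thus $m(\varepsilon)$ is always the value of one of finitely many analytic functions $A_\varepsilon(w(\varepsilon))$. Two distinct analytic germs take different values for all small $\varepsilon>0$. Since $m$ is continuous, it coincides with one of them for small $\varepsilon\ge0$. ∎

## 6. Proof of Theorem C

We place three electrons in a $p$ shell above a closed $s$ shell. We deform the nucleus until a spin-flip mode has zero Hessian and positive quartic energy. The spin–orbit term couples linearly to this mode.

### 6.1 The nucleus

We work with a nuclear density $\mu'$ and with $W_\gamma$ replaced by $\alpha W_\gamma$, for small $\alpha>0$. A dilation turns this model into $\alpha^2$ times the original one, with
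$$\mu(x)=\alpha^{-4}\mu'(x/\alpha),\qquad z=\alpha^{-1}\textstyle\int\mu',$$
and speed of light $c/\alpha$. Sections 2–5 apply with $\mathsf W$ replaced by $\alpha\mathsf W$. The mass of $\mu'$ will be fixed, so (1.1) holds for small $\alpha$ and every large $z$ is obtained.

Choose a radial $\mu_0\in C_c^\infty$ with $0\le\mu_0\le3/(4\pi)$ and $\mu_0=3/(4\pi)$ on $\{|x|\le R\}$. Put $V_0=\mu_0*|\cdot|^{-1}$ and $U=V_0(0)-V_0$. By Newton's theorem, $U'(|x|)>0$ for $x\ne0$, and
$$\tfrac12\min(|x|,R)^2\le U(x)\le\tfrac12|x|^2.$$
As $R\to\infty$, the first five min-max levels of the scalar operator $-\frac12\Delta+U$ therefore tend to the harmonic oscillator levels $\frac32,\frac52,\frac52,\frac52,\frac72$. The lowest level with angular momentum one is at most $\frac52$ and has multiplicity three.

Fix $R$ large. Then $h=-\frac12\Delta-V_0$ has a simple lowest eigenvalue $\ell_1$, with normalized radial eigenfunction $\varphi$. Its second eigenvalue $\ell_2$ is isolated, and its eigenspace has a real orthonormal basis
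$$p_a(x)=x_af(|x|),\qquad a=1,2,3.$$
By $O(3)$ invariance,
$$\iint\frac{(p_ap_{a'})(x)\,(p_bp_{b'})(y)}{|x-y|}\,dx\,dy=J_0\delta_{aa'}\delta_{bb'}+J(\delta_{ab}\delta_{a'b'}+\delta_{ab'}\delta_{a'b}).\tag{6.1}$$
Here $J>0$, since it is the Coulomb quadratic form evaluated at $p_1p_2$.

Let $V_1(x)=\theta(|x|)(x_1^2-x_3^2)$, with $\theta\in C_c^\infty((0,R))$ normalized so that
$$(\langle p_a,V_1p_b\rangle)_{a,b}=\tfrac J2\operatorname{diag}(1,0,-1).$$
For $s$ near $s_0=\sqrt{15}$, set $\mu'=\mu_0-\frac{\alpha s}{4\pi}\Delta V_1$. For small $\alpha$ this density is nonnegative. It has the same mass as $\mu_0$, and its potential is $V_0+\alpha sV_1$. The HF functional is
$$\operatorname{Tr}(h\gamma)+\alpha I_s(\gamma),\qquad I_s(\gamma)=-s\operatorname{Tr}(V_1\gamma)+\tfrac12\operatorname{Tr}(W_\gamma\gamma).$$

Let $P_0$ be the projection onto $\varphi\otimes\mathbb C^2$, and let $\mathfrak p=\operatorname{span}(p_1,p_2,p_3)\otimes\mathbb C^2$. Put $E_{\rm lin}=2\ell_1+3\ell_2$. For a projector $\gamma$ of rank five,
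$$\operatorname{Tr}(h\gamma)-E_{\rm lin}=(\ell_2-\ell_1)\operatorname{Tr}[P_0(1-\gamma)]+\operatorname{Tr}[(h-\ell_2)_+\gamma].\tag{6.2}$$
So the minimizing projectors at $\alpha=0$ are $P_0+P$, where $P$ is any rank-three projector in $\mathfrak p$.

### 6.2 The three-electron problem

By Schur's lemma, the compression of $W_{P_0}$ to $\mathfrak p$ is scalar. Let $\psi_P\in\bigwedge^3\mathfrak p$ be the normalized Slater determinant of $P$. Then
$$I_s(P_0+P)=\text{const}+J\langle\psi_P,\mathbb H_s\psi_P\rangle,\tag{6.3}$$
where $\mathbb H_s$ is the compression to $\bigwedge^3\mathfrak p$ of
$$\frac1J\Big(-s\sum_{i=1}^3V_1(y_i)+\sum_{i<j}|y_i-y_j|^{-1}-3J_0+3J\Big).$$
This operator commutes with spin rotations. By (6.1), it annihilates $\psi_0=p_1^\uparrow\wedge p_2^\uparrow\wedge p_3^\uparrow$, which spans the sector $S_3=\frac32$.

For a complex $3\times3$ matrix $X$, define
$$\psi(X)=\bigwedge_{b=1}^3\Big(p_b^\uparrow+\sum_aX_{ab}\,p_a^\downarrow\Big),\qquad e_s(X)=\frac{\langle\psi(X),\mathbb H_s\psi(X)\rangle}{\|\psi(X)\|^2}.$$
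Let $\psi_X$ be the part of $\psi(X)$ linear in $X$. The map $X\mapsto\psi_X$ is an isometry onto the sector $S_3=\frac12$.

Put $v=4-\sqrt{15}\in(0,1)$. Let $X_*$ be the matrix whose only nonzero entries are $(X_*)_{13}=1$ and $(X_*)_{31}=v$. We write traceless matrices as
$$X=\zeta X_*+X',\qquad \zeta\in\mathbb C,\qquad X'\perp I,X_*.$$

**Lemma 6.**

1. *We have $e_s(X)=k_s(X)+O(|X|^4)$ for a Hermitian form $k_s$. For $s$ near $s_0$, its restriction to traceless matrices is positive definite if $s<s_0$, nonnegative with kernel $\mathbb CX_*$ if $s=s_0$, and negative at $X_*$ if $s>s_0$.*
2. *We have $\mathbb H_{s_0}\ge0$. The only Slater determinants in its kernel are multiples of spin rotations of $\psi_0$.*
3. *For small traceless $X$, $\;e_{s_0}(X)\ge\kappa(|X'|^2+|\zeta|^4)$ with $\kappa>0$.*

*Proof.* **Part 1.** Since $\mathbb H_s$ preserves $S_3$ and annihilates $\psi_0$, the expansion holds with $k_s(X)=\langle\psi_X,\mathbb H_s\psi_X\rangle$.

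We compute $k_s$ by the Slater–Condon rules. In the state $\psi_0$, the Fock matrix is diagonal. The direct term is the same for all orbitals. Exchange lowers each spin-up orbital by $J_0+4J$ and does not affect the spin-down orbitals. The flip $p_b^\uparrow\to p_a^\downarrow$ therefore has orbital energy difference $J_0+4J+\frac{Js}2(a-b)$. The remaining matrix element between the flips $(a,b)$ and $(a',b')$ is minus the integral (6.1). Hence
$$k_s(X)=\sum_{a,b}\Big[\big(4+\tfrac s2(a-b)\big)|X_{ab}|^2-\overline{X_{ab}}X_{ba}\Big]-|\operatorname{tr}X|^2.$$

On diagonal matrices this is $3|X|^2-|\operatorname{tr}X|^2$, which is nonnegative with kernel $\mathbb CI$. On the pair $(X_{ab},X_{ba})$ with $a<b$, its matrix is
$$\begin{pmatrix}4-d&-1\\-1&4+d\end{pmatrix},\qquad d=\tfrac s2(b-a),$$
with eigenvalues $4\pm\sqrt{1+d^2}$. Near $s_0$, only the block $(a,b)=(1,3)$ can lose positivity. It does so at $s=s_0$, with null vector $(1,v)$. Finally, $k_s(X_*)=(s_0-s)(1-v^2)$.

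**Part 2.** Every three-electron spin multiplet meets the sector $S_3=\frac12$. Thus $\mathbb H_{s_0}\ge0$, and its kernel $\mathcal N$ is spanned by the spin rotations of $\psi_I$ and $\psi_{X_*}$. We have $\psi_{X_*}=p_2^\uparrow\wedge\tau$, where
$$\tau=-p_1^\uparrow\wedge p_1^\downarrow+v\,p_3^\uparrow\wedge p_3^\downarrow$$
is a spin singlet. So $\mathcal N$ consists of the vectors
$$\sum_{i,j,k\in\{\uparrow,\downarrow\}}t_{ijk}\,p_1^i\wedge p_2^j\wedge p_3^k+(p_2\otimes\eta)\wedge\tau,\qquad t\text{ symmetric},\quad\eta\in\mathbb C^2.\tag{6.4}$$

Each such vector has exactly one electron in $p_2\otimes\mathbb C^2$. Suppose it is a Slater determinant. Its occupied subspace is then invariant under multiplication of the $p_2$ component by a phase. It therefore splits into a line in $p_2\otimes\mathbb C^2$ and a plane orthogonal to that space.

After a spin rotation, the determinant is $p_2^\uparrow\wedge\psi'$, with $\psi'$ decomposable and built from $p_1,p_3$. In (6.4), this forces $t_{i\downarrow k}=0$ and $\eta\in\mathbb C\!\uparrow$. By symmetry of $t$,
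$$\psi'=\kappa_1\,p_1^\uparrow\wedge p_3^\uparrow+\kappa_2\tau$$
for some scalars $\kappa_1,\kappa_2$. Decomposability gives $0=\psi'\wedge\psi'=\kappa_2^2\,\tau\wedge\tau$. Since $v\ne0$, we get $\kappa_2=0$.

**Part 3.** For small $X$ we have $e_{s_0}(X)\ge\kappa D^2$, where $D=\operatorname{dist}(\psi(X),\mathcal N)$. The component in the sector $S_3=\frac12$ gives $|X'|\le D$.

On $\mathcal N$, the coefficients of $p_1^\downarrow\wedge p_2^\uparrow\wedge p_3^\downarrow$ and $p_1^\uparrow\wedge p_2^\downarrow\wedge p_3^\downarrow$ agree. For $\psi(X)$ their difference is
$$(X_{11}X_{33}-X_{13}X_{31})-(X_{22}X_{33}-X_{23}X_{32})=-v\zeta^2+O(|X||X'|).$$
Hence $|\zeta|^2\le CD$. ∎

### 6.3 Tuning the full HF problem

Let $\Phi^0=(\varphi^\uparrow,\varphi^\downarrow,p_1^\uparrow,p_2^\uparrow,p_3^\uparrow)$, with projector $\gamma^0$. Rank-five projectors near $\gamma^0$, in the $H^1$ sense, are the projectors $\gamma(Z)$ onto graphs of small linear maps
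$$Z:\operatorname{Ran}\gamma^0\to H^1\cap\ker\gamma^0.$$
They have orthonormal frames $\Phi(Z)=(1+Z)(1+Z^*Z)^{-1/2}\Phi^0$, which are analytic in $Z$.

Write $Z=X+Y$, where $X$ is the $3\times3$ block from the $p^\uparrow$ to the $p^\downarrow$ orbitals, and $Y$ vanishes in that block. Infinitesimal spin rotations of $\gamma^0$ produce all the directions $X\in\mathbb CI$. By the implicit function theorem, a small spin rotation brings any projector near $\gamma^0$ into the slice $\operatorname{tr}X=0$. We work in this slice. Spin rotations about the third axis preserve the splitting $Z=X+Y$ and multiply $X$ by a phase.

**Eliminating $Y$.** Let $\mathcal F(\alpha,s,Z)$ be the HF energy of $\gamma(Z)$. At $\alpha=0$, its quadratic part in $Y$ at $Z=0$ is
$$\sum_{j=1}^2\langle Y\phi_j^0,(h-\ell_1)Y\phi_j^0\rangle+\sum_{j=3}^5\langle Y\phi_j^0,(h-\ell_2)Y\phi_j^0\rangle.$$
This is coercive in $H^1$, by the spectral gaps of $h$. So for $(\alpha,s,X)$ near $(0,s_0,0)$, the function $\mathcal F$ is uniformly convex in $Y$ on a fixed small ball. It has a unique minimizer $\hat Y(\alpha,s,X)$ there, which is analytic.

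By (6.2), $\hat Y=0$ when $\alpha=0$. The minimum value is thus $E_{\rm lin}+\alpha\mathcal F_1(\alpha,s,X)$ with $\mathcal F_1$ analytic. By (6.3),
$$\mathcal F_1(0,s,X)=\text{const}+Je_s(X).$$

**Eliminating $X'$.** By Lemma 6(1), $\mathcal F_1$ is locally uniformly convex in $X'$, with an analytic minimizer $\hat X'(\alpha,s,\zeta)$. The minimum value is analytic and depends on $\zeta$ only through $|\zeta|$. It therefore has the form
$$b_0(\alpha,s)+b_1(\alpha,s)|\zeta|^2+b_2(\alpha,s)|\zeta|^4+O(|\zeta|^6),$$
with continuous coefficients and a uniform remainder.

We have $b_1(0,s)=J\min_{X'}k_s(X_*+X')$. By Lemma 6(1), this is positive for $s<s_0$ and negative for $s>s_0$. Lemma 6(3) gives $b_2(0,s_0)>0$. Since $X_*\in\ker k_{s_0}$, we also have $\hat X'(0,s_0,\zeta)=O(|\zeta|^2)$.

By the intermediate value theorem, for every small $\alpha>0$ we can choose $s_\alpha$ such that
$$b_1(\alpha,s_\alpha)=0,\qquad s_\alpha\to s_0\ \text{ as }\alpha\to0.$$
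This choice defines our nucleus. From now on $s=s_\alpha$.

Put $Z_\alpha(\zeta)=\zeta X_*+\hat X'+\hat Y$, with both minimizations performed. Then $Z_\alpha(0)\to0$ as $\alpha\to0$, and
$$\mathcal F(Z_\alpha(\zeta))-\mathcal F(Z_\alpha(0))=O(|\zeta|^4).\tag{6.5}$$
On a neighbourhood of $0$ in the slice that does not depend on $\alpha$,
$$\mathcal F(Z)-\mathcal F(Z_\alpha(0))\ge\kappa\big(\|Y-\hat Y(X)\|_{H^1}^2+\alpha|X'-\hat X'(\zeta)|^2+\alpha|\zeta|^4\big)\ge\kappa_\alpha\|Z-Z_\alpha(0)\|_{H^1}^4,\tag{6.6}$$
with $\kappa_\alpha>0$.

**Global minimizers.** Let $\gamma$ be any HF minimizer. Comparison with $\gamma^0$ gives
$$I_{s_\alpha}(\gamma)\le I_{s_\alpha}(\gamma^0),\qquad \operatorname{Tr}(h\gamma)-E_{\rm lin}\le C\alpha,$$
where the second bound uses that $I_s$ is bounded below. By (6.2), along a subsequence of any sequence $\alpha\to0$, the frames converge in $H^1$ to a frame of some $P_0+P$. The limit satisfies $I_{s_0}(P_0+P)\le I_{s_0}(\gamma^0)$. By Lemma 6(2), it is a spin rotation of $\gamma^0$.

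So for small $\alpha$, every minimizer can be rotated into the neighbourhood where (6.6) holds. The HF minimizers are therefore exactly the spin rotations of $\gamma_\alpha=\gamma(Z_\alpha(0))$. Every frame near $\mathcal M$ can likewise be brought into that neighbourhood by a spin rotation and a change of orthonormal basis. Thus (6.6) gives growth of order $4$, and Theorem B(1) yields
$$\mathcal R(c)\ge-Cc^{-8/3}.\tag{6.7}$$

### 6.4 The Breit–Pauli term is constant on the minimizers

By uniqueness of $\hat X'$ and $\hat Y$, the projector $\gamma_\alpha$ is invariant under spin rotations about the third axis. Let $\mathsf u\in SU(2)$ correspond to $O\in SO(3)$. Then $\mathsf u\gamma_\alpha\mathsf u^*$ depends only on $n=O\mathbf e_3$; call it $\gamma_{\alpha,n}$. Its total spin is a fixed nonzero multiple of $n$, because $\gamma_\alpha$ is close to $\gamma^0$.

Time reversal $\Phi\mapsto i\sigma_2\bar\Phi$ commutes with $L$, preserves $\mathcal E^{\rm HF}$ and $B$, and reverses the total spin. So $n\mapsto B(\gamma_{\alpha,n})$ is even.

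Replacing $\Phi$ by $\mathsf u\Phi$ leaves $M$ unchanged, while
$$(L\mathsf u\Phi)^*(L\mathsf u\Phi)=\sum_{k,l}\partial_k\Phi^*\,(\mathsf u^*\sigma_k\sigma_l\mathsf u)\,\partial_l\Phi$$
is affine in $O$. By (3.3), $B$ is affine in $O$. Averaging over right multiplication by rotations about the third axis replaces $O$ by $n\mathbf e_3^T$. Hence $B(\gamma_{\alpha,n})$ is affine in $n$.

An even affine function on the sphere is constant. Therefore $\mathcal G_1=\mathcal G$.

### 6.5 Spin–orbit coupling to the zero mode

Let $\Phi_\alpha=\Phi(Z_\alpha(0))$, with corresponding point $w_\alpha\in\mathcal G_1$, and set
$$\Phi_\alpha'=\partial_r\Phi(Z_\alpha(r))|_{r=0}\qquad(r\in\mathbb R).$$
By (3.5) and (6.5), $Q(\Phi'_\alpha)=0$. Since $Q\ge0$ on the tangent space $\{\int\rho'=0\}$, there is a Hermitian multiplier $\Lambda_\alpha'$ such that
$$-\tfrac12\Delta\Phi_\alpha'+\Phi_\alpha'M+\alpha\Phi_\alpha\mathsf W[\rho']=\Phi_\alpha\Lambda_\alpha'\quad\text{in }H^{-1}.\tag{6.8}$$
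Thus $\Phi_\alpha'\in H^2$, and $\xi_\alpha=(\Phi_\alpha',\frac12L\Phi_\alpha',\Lambda_\alpha')$ belongs to $\ker\mathcal L_{w_\alpha}$.

As $\alpha\to0$, the construction in Section 6.3 gives, in $H^1$,
$$\Phi_\alpha\to\Phi^0,\qquad \Phi_\alpha'\to X_*\Phi^0=(0,\,0,\,v\,p_3^\downarrow,\,0,\,p_1^\downarrow).$$
Also $\Lambda_\alpha\to\operatorname{diag}(\ell_1,\ell_1,\ell_2,\ell_2,\ell_2)$. The left side of (6.8) tends to zero in $H^{-1}$, so $\Lambda_\alpha'\to0$. The HF equation and (6.8) then show that both frames converge in $H^2$.

With $\tilde U=-V_0-\ell_2$, formula (3.3) now gives
$$2\langle F^{(1)}(w_\alpha),\xi_\alpha\rangle\longrightarrow\tfrac12\operatorname{Re}\Big(\langle Lp_1^\downarrow,\tilde ULp_3^\uparrow\rangle+v\,\langle Lp_3^\downarrow,\tilde ULp_1^\uparrow\rangle\Big).\tag{6.9}$$
The Pauli identity gives
$$\langle Lp_a^\downarrow,\tilde ULp_b^\uparrow\rangle=i\,\langle\downarrow,\sigma\!\uparrow\rangle\cdot\int\tilde U\,\nabla p_a\times\nabla p_b,\qquad \langle\downarrow,\sigma\!\uparrow\rangle=(1,i,0).$$
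Integrating by parts,
$$\int\tilde U\,\nabla p_a\times\nabla p_b=-\int p_a\,\nabla U\times\nabla p_b=-\eta_0\,\mathbf e_a\times\mathbf e_b,\qquad \eta_0=\frac13\int|x|\,U'(|x|)f(|x|)^2\,dx>0.$$
The two matrix elements in (6.9) are therefore $-\eta_0$ and $\eta_0$. The limit equals $-\frac12(1-v)\eta_0\neq0$.

For every small $\alpha$, Lemma 5 thus gives $\mathcal R(c)\le-\kappa c^{-8/3}$. Together with (6.7), this shows that the first nonzero term of the convergent series for $\mathcal R(c)$ is $-a\,c^{-8/3}$ with $a>0$. Undoing the dilation proves Theorem C. ∎
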